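\documentclass[11pt, reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
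\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Cubic fourfolds, primitive motives and Witt cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification:} 14C15, 14C25, 14F08, 14J70.}
\thanks{\emph{Key words and phrases.} Chow motives, cubic fourfolds, Kuznetsov
components, small diagonal.}

\begin{abstract}
We give a short proof of a theorem of Fu and Vial: over any field, the Kuznetsov
component of a smooth cubic fourfold, up to Fourier--Mukai equivalence, determines its
Chow motive as a Frobenius algebra object. An isometry of primitive motives is obtained
by cancelling two copies of the unit motive. The relation of Diaz on the small diagonal,
which makes this isometry multiplicative, is reproved by a Chern class computation.
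\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Orlov \cite{Orl} says that the rational Chow motive of a smooth
projective variety is a derived invariant. For K3 surfaces it was proved by Huybrechts
\cite{Huy18}, and Fu and Vial \cite{FV21} showed that the isomorphism of motives can be
chosen to preserve the intersection product and the degree map, that is, the
\emph{Frobenius algebra} structure. For a smooth cubic fourfold $X$, the counterpart of
the derived category of a K3 surface is the \emph{Kuznetsov component} \cite{Kuz}
\[
\cA_X:=\langle \cO_X,\cO_X(1),\cO_X(2)\rangle^\perp\subset \D^b(X).
\]
The purpose of this note is to give a simpler proof of the main theorem of \cite{FV23}.

\begin{mainthm}[Fu--Vial]\label{T:main}
Let $K$ be any field and let $X,X'\subset\PP^5_K$ be smooth cubics. If there is a
Fourier--Mukai equivalence $\cA_X\simeq\cA_{X'}$, then the rational Chow motives $\h(X)$
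and $\h(X')$ over $K$ are isomorphic as Frobenius algebra objects.
\end{mainthm}

The definitions are recalled in \S\ref{SS:frob} and \S\ref{S:equiv}. The proof in
\cite{FV23}, the only one we know of, splits the middle motive into a transcendental and
an algebraic part. The splitting requires that rational and numerical equivalence agree
in codimension~2, which is shown with Murre's algebraic representative. The
transcendental parts are compared using the Franchetta property of $X\times X$ and a
weight argument. The algebraic parts are compared over $\bar K$ using an equivariant Witt
theorem, followed by Galois descent. Multiplicativity then comes from a decomposition of
the small diagonal, which is quoted over $\mathbb{C}$ from \cite{Diaz,FLV} and
transported to $K$ by lifting and specialization. For related results, see \cite{FM} on
Gushel--Mukai varieties and \cite{Ped} on special families of cubics.

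None of the splitting, the Franchetta property or the descent is needed if one keeps the
primitive motive $M:=\h^4_{\prim}(X)(2)$ in one piece and applies Witt cancellation
\emph{in the category of motives over $K$}. Write $M'$ for the same motive for $X'$, and
$\langle q\rangle$ for the unit motive with the quadratic form $q\in\Q^\times$.

\begin{mainthm}\label{T:prim}
A Fourier--Mukai equivalence $\cA_X\simeq\cA_{X'}$ induces an isometry of Chow motives
\[
M\perp\langle-6\rangle\perp\langle-2\rangle\ \simeq\
M'\perp\langle-6\rangle\perp\langle-2\rangle .
\]
Consequently $M$ and $M'$ are isometric.
\end{mainthm}

The second assertion follows from the first by a $2\times2$ matrix identity
(Lemma~\ref{L:Witt}). To pass from Theorem~\ref{T:prim} to Theorem~\ref{T:main}, we need
the following form of the relation of Diaz.

\begin{mainthm}[Diaz]\label{T:diag}
The small diagonal $\delta_X\in\CH^8(X^3)$ of a smooth cubic fourfold lies in the ideal
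generated by the hyperplane classes $h_1,h_2,h_3$ of the three factors.
\end{mainthm}

The earlier proofs show that a certain ring of cycles injects into cohomology. Diaz
\cite{Diaz} does so with the motivic Galkin--Shinder relation, while Fu, Laterveer and
Vial \cite{FLV} establish the Franchetta property for the square of the variety of lines.
In \S\ref{SS:small} we prove Theorem~\ref{T:diag} directly, in under a page and in all
characteristics, from the fact that the differential of the cubic equation vanishes
nowhere on $X$.

Several ideas are retained from earlier work. We follow \cite{FV23} in using the Mukai
vector of the kernel, a lemma of Canonaco--Stellari, and a weight argument (see also
\cite{Orl,Huy18,FV21}); the last becomes the extraction of a lowest-degree term. The
concluding step in \S\ref{S:proof} is also that of \cite{FV23}. The plane
$\langle-6\rangle\perp\langle-2\rangle$ is the rational form of the $A_2$-lattice of
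Addington--Thomas \cite{AT}. We quote no result on the cycles or the motive of a cubic.
The tools taken for granted are intersection theory \cite{Ful}, the formalism of
Fourier--Mukai functors \cite{Huy06} and of mutations, the weak Lefschetz theorem, Picard
varieties and alterations. All of them are used in \cite{FV23} as well.

\medskip
\noindent\textbf{Conventions.} Chow groups and motives have rational coefficients. A
correspondence from $Y$ to $Z$ is any element of $\CH^*(Y\times Z)$, not necessarily
homogeneous. We write $ba$ for the composite $b\circ a$ and ${}^ta$ for the transpose. A
cycle on $Y$ is also viewed as a correspondence from $\Spec K$ to $Y$. Throughout, $X$
and $X'$ are smooth cubic fourfolds over $K$, and objects attached to $X'$ carry a prime.

\section{Motives, quadratic spaces and Frobenius algebras}

\subsection{Chow motives}
Our conventions are those of \cite[\S4]{And}. The morphisms $(Y,p,n)\to(Z,q,m)$ are the
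elements of $q\,\CH^{\dim Y-n+m}(Y\times Z)\,p$, and $\CH^k(N):=\Hom(\one(-k),N)$. A
motive is \emph{effective} if it is a direct summand of some $\h(Y)=(Y,\Delta_Y,0)$.

\subsection{Quadratic spaces}
A \emph{quadratic space} is a motive $N$ with a symmetric isomorphism $B\colon N\to
N^\vee$. A morphism $u\colon N\to N'$ between quadratic spaces has an adjoint
$u^*:=B^{-1}u^\vee B'$, and $u^{**}=u$. We call $u$ an \emph{isometry} if it is
invertible with inverse $u^*$. Orthogonal sums are denoted by $\perp$. A motive $(Y,p,d)$
with $\dim Y=2d$ and ${}^tp=p$ is its own dual, hence is a quadratic space with
$B=\id$. Between two such motives, $u^*=u^\vee={}^tu$.

\subsection{Frobenius algebras}\label{SS:frob}
The Frobenius algebra structure of $\h(X)$ consists of the unit $[X]$, the multiplication
given by the small diagonal $\delta_X$, and the form $\h(X)\otimes\h(X)\to\one(-4)$ given
by $\Delta_X$; see \cite[\S2]{FV21}. An isomorphism $\Gamma\colon\h(X)\to\h(X')$ preserves
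the form when $\Gamma^{-1}={}^t\Gamma$. It then carries the multiplication to
$\Gamma\circ\delta_X\circ({}^t\Gamma\otimes{}^t\Gamma)=(\Gamma^{\otimes3})_*\delta_X$, and
a multiplicative isomorphism preserves the unit. So $\Gamma$ is an isomorphism of
Frobenius algebra objects as soon as
\begin{equation}\label{E:frob}
\Gamma^{-1}={}^t\Gamma\qquad\text{and}\qquad(\Gamma^{\otimes3})_*\delta_X=\delta_{X'}.
\end{equation}

\section{Cycles on products of cubic fourfolds}

\subsection{The primitive motive}
Let $f$ be an equation of $X$, let $h$ be the hyperplane class, and let
$T\subset\CH^*(X)$ be the span of $1,h,\dots,h^4$. The intersection pairing is
non-degenerate on $T$. Hence the span of the correspondences $h^i\times h^j$ is
identified, through its action on $T$, with the algebra $\End(T)$. Put
\[
\tau:=\frac13\sum_{i=0}^4h^i\times h^{4-i},\qquad \pi:=\Delta_X-\tau,\qquad
\h^4_{\prim}(X):=(X,\pi,0).
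\]
As $\tau$ is the unit of $\End(T)$, the correspondence $\pi={}^t\pi$ is an idempotent
which kills $T$ and annihilates $\End(T)$ on both sides. By the weak Lefschetz theorem and
Poincar\'e duality, the $\ell$-adic cohomology of $\h^4_{\prim}(X)$, for $\ell$ invertible
in $K$, is concentrated in degree~4.

Let $L:=\Delta_*h$ be the correspondence of multiplication by $h$. Restricting the
diagonal of $\PP^5$ to $X\times X$ gives the well-known identity
$3L=\sum_{i+j=5}h^i\times h^j$, by the excess intersection formula
\cite[Theorem~6.3]{Ful}. Thus $L\in\End(T)$, and
\begin{equation}\label{E:kill}
L\pi=\pi L=0.
\end{equation}

\subsection{Cycles of small codimension}
The next statement is the version for primitive motives of the vanishing in
\cite[\S5.3]{FV23}. The first half of the proof is as in \emph{loc.\ cit.}, and the second
half is the argument of Bloch--Srinivas \cite{BS}.

\begin{prop}\label{P:vanish}
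We have $\pi\,\CH^k(X)=0$ for $k<2$, and $\pi'\,\CH^k(X\times X')\,\pi=0$ for $k<4$.
\end{prop}

\begin{proof}
Field extensions are injective on rational Chow groups, so we may assume $K=\bar K$.

An effective motive $N=(Y,r,0)$ with no cohomology in degrees $\le2$ satisfies
$\CH^k(N)=0$ for $k<2$. Indeed, $\CH^0(Y)$ and $\mathrm{NS}(Y)_\Q$ inject into cohomology,
so $r$ kills $\CH^0(Y)$ and maps $\CH^1(Y)$ to $\Pic^0(Y)_\Q$. On the latter group $r$
acts through a rational multiple of an endomorphism of the Picard variety, which is zero
because it is zero on the rational Tate module $\HH^1(Y,\Q_\ell(1))$. So $r=r^2$ kills
$\CH^1(Y)$.

The two assertions follow by taking $N=\h^4_{\prim}(X)$ and
$N=\h^4_{\prim}(X)(1)\otimes\h^4_{\prim}(X')(1)$, both of which have cohomology only in
degree~4, once we know that $\h^4_{\prim}(X)(1)$ is effective.

For a geometric point $x$ of $X$, write $f(sx+tz)=s^2t\,l_x(z)+st^2q_x(z)+t^3f(z)$. Given
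two such points $x,y$, the five forms $f,l_x,q_x,l_y,q_y$ have a common zero in $\PP^5$.
So $x$ and $y$ are joined by at most two lines of $X$, and zero-cycles of degree zero on
$X$ vanish over every extension of $K$. In particular $\pi$ vanishes on
$X\times\Spec K(X)$, hence is supported on $X\times D$ for a divisor $D$. By \cite{dJ},
there are a smooth projective $\widetilde D$ of pure dimension 3 and a morphism
$j\colon\widetilde D\to X$ with image $D$. Lifting $\pi$ to $X\times\widetilde D$ factors
it as
\[
\h(X)\longrightarrow\h(\widetilde D)(-1)\xrightarrow{\ j_*\ }\h(X).
\]
Therefore $\h^4_{\prim}(X)(1)$ is a direct summand of $\h(\widetilde D)$.
\end{proof}

\subsection{The small diagonal}\label{SS:small}
The idea of studying the small diagonal of a hypersurface through collinear triples comes
from Voisin \cite{Voi12} and Fu \cite{Fu}. Let $G$ be the Grassmannian of lines in
$\PP^5$, with tautological sequence $0\to\cS\to\cO^{\oplus6}\to\cQ\to0$, and put
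$g:=c_1(\cS^\vee)$. Let $P=\PP(\cS)$ be the universal line. The smooth 11-fold
$P_3:=P\times_GP\times_GP$ parametrizes lines $l$ with three points $x_1,x_2,x_3\in l$.

The point $x_i$ defines a line subbundle $\cL_i\subset\cS$ with $c_1(\cL_i)=-h_i$. The
linear forms on $l$ vanishing at $x_i$ form the line bundle $\cN_i:=(\cS/\cL_i)^\vee$, of
class $g-h_i$. Multiplication of forms gives an exact sequence of vector bundles
\[
0\longrightarrow\cN:=\cN_1\otimes\cN_2\otimes\cN_3\longrightarrow\Sym^3(\cS^\vee)
\longrightarrow\cR\longrightarrow0,
\]
with $\cR$ of rank 3. Let $W\subset P_3$ be the zero scheme of the section of $\cR$ given
by $f|_l$. On $W$ the points $x_i$ lie in $X$, whence a proper map $\rho\colon W\to X^3$.
Let $w\in\CH_8(W)$ be the localized top Chern class \cite[\S14.1]{Ful}; its image in
$\CH_8(P_3)$ is $c_3(\cR)$. We need no information on the dimension or the singularities
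of $W$.

\begin{proof}[Proof of Theorem~\ref{T:diag}]
Write $\equiv$ for congruence modulo $\sum_ih_i\CH_*(-)$, on $W$ or on $X^3$. It is
preserved by Chern classes and by $\rho_*$. We compute $\rho_*(g^4w)$ in two ways.

\smallskip\noindent\emph{Step 1: $g^4w\equiv0$.}
On $W$, the form $f|_l$ is a section of $\cN$ which vanishes exactly on the closed subset
$Z$ where $l\subset X$. Hence $c_1(\cN)w=(3g-h_1-h_2-h_3)w$ is the image of a class
$z\in\CH_7(Z)$, where $Z$ has its reduced structure.

Let $\varphi\colon\PP(\cS|_Z)\to Z$ parametrize a fourth point $x\in l$, and put
$\xi:=c_1(\cO(1))$. The linear form $df_x$ depends quadratically on $x$. It is non-zero
because $X$ is smooth, and it vanishes on $\cS$ because $f|_l=0$. It is therefore a
nowhere vanishing section of the rank 4 bundle $\cQ^\vee(2)$. The Segre classes of $\cS$
are the Chern classes of $\cQ$, that is, $\varphi_*(\xi^i\varphi^*z)=c_{i-1}(\cQ)z$. Thus
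\begin{equation}\label{E:chern}
0=\varphi_*\big(c_4(\cQ^\vee(2))\,\varphi^*z\big)
=\sum_{i=1}^4(-2)^i\,c_{4-i}(\cQ)\,c_{i-1}(\cQ)\,z .
\end{equation}
Since $c(\cQ)=(1-h_1)^{-1}(1-g+h_1)^{-1}$, the class $c_i(\cQ)$ equals $g^i$ modulo $h_1$.
On $W$ we get
\[
0\equiv(-2+4-8+16)\,g^3z\equiv30\,g^4w.
\]

\smallskip\noindent\emph{Step 2: $\rho_*(g^4w)\equiv2\delta_X$.}
For $j=2,3$, the divisor $D_j:=\{x_1=x_j\}$ of $P_3$ is the zero scheme of
$\cL_1\to\cS/\cL_j$, so its class is $h_1+h_j-g$. Hence $g^4w\equiv D_2D_3g^2w$. The
4-cycle $\rho_*(D_2D_3g^2w)$ is supported on the small diagonal, so it equals $n\delta_X$
for some $n\in\Q$. To find $n$, we multiply by $h_1^4$ and take degrees. The divisors
$D_2$ and $D_3$ meet transversally along the diagonal copy of $P$. There $\cN=\cN_1^3$, so
the Chern roots of $\cR$ are $3h_1$, $g+h_1$ and $2g-h_1$. Using $h_1^6=0$, we obtain
\[
3n=\int_Ph_1^4\,g^2\cdot3h_1(g+h_1)(2g-h_1)=6\int_Ph_1^5\,g^4=6,
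\]
since the lines through a point form a $\PP^4$ with hyperplane class $g$. So $n=2$.

\smallskip
The two steps together give $\delta_X\equiv0$.
\end{proof}

\begin{rmk}
Written out, \eqref{E:chern} is the relation $5g^3=12\,g\,c_2(\cS)$ on the variety of
lines, known over $\mathbb{C}$ from \cite{Voi08}. A relation of this shape is also an
intermediate step in \cite{Diaz}, where it is deduced from the Galkin--Shinder relation.
\end{rmk}

\begin{cor}\label{C:diag}
Let $\pi_{ij}$ be the pull-back of $\pi$ from the factors $i,j$ of $X^3$. Then
\[
\delta_X=\frac13\big(\pi_{12}\,h_3^4+\pi_{23}\,h_1^4+\pi_{13}\,h_2^4\big)
+\frac19\sum_{i+j+k=8}h_1^ih_2^jh_3^k .
\]
\end{cor}

\begin{proof}
The identity of $\h(X)^{\otimes3}$ is the sum of $\pi^{\otimes3}$, of $\tau^{\otimes3}$,
and of the three cyclic permutations of $\pi\otimes\Delta_X\otimes\tau$. Apply each to
$\delta_X$. The first gives $0$, by Theorem~\ref{T:diag} and \eqref{E:kill}. The second
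gives the last term of the formula, by definition of $\tau$. Finally
$(\pi\otimes\Delta_X\otimes\tau)_*\delta_X=\frac13\sum_i(L^i\pi)\times h^{4-i}
=\frac13\,\pi\times h^4$, again by \eqref{E:kill}.
\end{proof}

\section{Kuznetsov components and Mukai vectors}

\subsection{Mukai vectors and adjoints}
Let $Y$ and $Z$ be smooth projective varieties of even dimension. For a correspondence
$a=\sum a_k$ from $Y$ to $Z$, with $a_k$ of codimension $k$, put
\[
\bar a:=\sum_k(-1)^ka_k,\qquad
a^\dagger:={}^t\Big(\bar a\cdot\exp\tfrac12\big(c_1(Z)-c_1(Y)\big)\Big).
\]
As the dimensions are even, $(ba)^\dagger=a^\dagger b^\dagger$. The Mukai vector of
$\cE\in\D^b(Y\times Z)$ is the correspondence
$v(\cE):=\mathrm{ch}(\cE)\sqrt{\mathrm{td}(Y\times Z)}$. We use two standard facts
\cite[Chapter~5]{Huy06}. First, by Grothendieck--Riemann--Roch in Chow groups
\cite[Theorem~15.2]{Ful}, $v$ sends $\cO_\Delta$ to $\Delta$ and convolution of kernels to
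composition. Second, the right adjoint of the Fourier--Mukai functor $\Phi_\cE$ has kernel
$\cE^\vee\otimes\omega_Y[\dim Y]$. The Mukai vector of this kernel is $v(\cE)^\dagger$,
because $\overline{\mathrm{td}}=\mathrm{td}\cdot\exp(-c_1)$.

\begin{lem}[Canonaco--Stellari {\cite[Theorem~1.2]{CS}}]\label{L:CS}
The class $v(\cE)$ depends only on the isomorphism class of the functor $\Phi_\cE$.
\end{lem}

\begin{proof}
Embed $Y$ in a projective space. For $n\gg0$, Serre vanishing gives
$\mathcal H^j(\Phi_\cE(\cO_Y(n)))=p_{Z*}(\mathcal H^j(\cE)(n))$, compatibly with
multiplication by linear forms. So $\Phi_\cE$ determines the graded module of each
cohomology sheaf $\mathcal H^j(\cE)$ in large degrees. It therefore determines these
sheaves, and with them $\mathrm{ch}(\cE)$.
\end{proof}

\subsection{The projector onto the Kuznetsov component}
Let $\iota\colon\cA_X\to\D^b(X)$ be the inclusion and $\iota^*$ its left adjoint. The
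functor $\mathsf p:=\iota\iota^*$ is the composite
$\mathsf L_{\cO}\circ\mathsf L_{\cO(1)}\circ\mathsf L_{\cO(2)}$ of left mutations, and the
kernel of $\mathsf L_{\cO(i)}$ is the cone of $\cO(-i)\boxtimes\cO(i)\to\cO_\Delta$. With
$o_i:=v(\cO_X(i))\in T$, the Mukai vector of $\mathsf p$ is thus
\begin{equation}\label{E:e}
e:=(\Delta_X-o_0o_0^\dagger)(\Delta_X-o_1o_1^\dagger)(\Delta_X-o_2o_2^\dagger).
\end{equation}
The next proposition says that, if the grading is ignored, the image of $e$ is
$M\oplus\one\oplus\one$. We use matrices of correspondences. On these, $\dagger$ and
${}^t$ act on the entries and exchange rows with columns.

\begin{prop}\label{P:proj}
There are $\lambda_1,\lambda_2,\mu_1,\mu_2\in T$ such that the row
$J:=(\pi,\lambda_1,\lambda_2)$ and the column $R$ with entries $\pi,{}^t\mu_1,{}^t\mu_2$
satisfy
\[
JR=e,\qquad RJ=I:=\diag(\pi,1,1),\qquad J^\dagger J=B:=\diag(\pi,-6,-2).
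\]
In particular $eJ=J$ and $e^2=e$.
\end{prop}

\begin{proof}
Consider on $T$ the Mukai pairing
$\chi(\alpha,\beta):=\alpha^\dagger\beta=\int_X\bar\alpha\cdot\beta\cdot\exp(3h/2)$. For
$0\le i,j\le2$, the number $\chi(o_i,o_j)$ is the Euler characteristic of $\cO_X(j-i)$. It
is $0$ for $j<i$, and $1,6,21$ for $j-i=0,1,2$. Put $\alpha_1:=\frac13h^4$ and
$\alpha_2:=\frac23h^3+\frac76h^4$. From $o_i=1+(i+\frac34)h+\cdots$ we read off
\[
\chi(o_i,\alpha_1)=\chi(\alpha_1,o_i)=1,\quad\chi(o_i,\alpha_2)=5-2i,\quad
\chi(\alpha_2,o_i)=-1-2i,\quad\chi(\alpha_k,\alpha_l)=0 .
\]
It follows that
\[
\lambda_1:=\alpha_1-10o_0+5o_1-o_2\qquad\text{and}\qquad
\lambda_2:=\alpha_2-2o_0+3o_1-o_2
\]
satisfy $\chi(o_i,\lambda_k)=0$ for $i=0,1,2$, and that the matrix with entries
$\chi(\lambda_k,\lambda_l)=\chi(\alpha_k,\lambda_l)$ is $\diag(-6,-2)$. The Gram matrix of
$\lambda_1,\lambda_2,o_0,o_1,o_2$ is triangular and invertible, so these vectors form a
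basis of $T$. Choose $\mu_1,\mu_2\in T$ so that ${}^t\mu_1,{}^t\mu_2$ are the first two
coordinate functions in this basis.

By \eqref{E:e}, $e-\pi$ lies in $\End(T)$, fixes $\lambda_1,\lambda_2$ and kills
$o_0,o_1,o_2$. Hence $e=\pi+\lambda_1\,{}^t\mu_1+\lambda_2\,{}^t\mu_2=JR$. The other two
identities hold because $\pi^\dagger=\pi$, by \eqref{E:kill}, and because $\pi\alpha$,
${}^t\alpha\,\pi$ and $\alpha^\dagger\pi$ vanish for all $\alpha\in T$.
\end{proof}

\section{Equivalent Kuznetsov components and primitive motives}\label{S:equiv}

As in \cite{FV23}, a \emph{Fourier--Mukai equivalence} is an equivalence
$F\colon\cA_X\to\cA_{X'}$ of the form $\iota'^*\Phi_\cE\,\iota$ with
$\cE\in\D^b(X\times X')$.

\begin{proof}[Proof of Theorem~\ref{T:prim}]
The functor $\Phi:=\iota'F\iota^*=\mathsf p'\Phi_\cE\,\mathsf p$ has Mukai vector
$a:=e'v(\cE)e$, and its right adjoint $\Psi$ has Mukai vector $a^\dagger$. By adjunction
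$\Psi\iota'\simeq\iota F^{-1}$. Hence $\Psi\Phi\simeq\mathsf p$ and
$\Phi\Psi\mathsf p'\simeq\mathsf p'$, and Lemma~\ref{L:CS} gives
\[
a^\dagger a=e,\qquad aa^\dagger e'=e'.
\]
Consider the $3\times3$ matrices $U:=R'aJ$ and $V:=Ra^\dagger J'$. By
Proposition~\ref{P:proj} we have $J'U=aJ$, and
\begin{equation}\label{E:U}
U^\dagger B'U=(aJ)^\dagger(aJ)=J^\dagger eJ=B,\qquad
UV=R'aa^\dagger e'J'=R'J'=I'.
\end{equation}

We now take the lowest-degree terms in \eqref{E:U}. For $Y,Z$ among $X$, $X'$ and
$\Spec K$, give $\CH^k(Y\times Z)$ the \emph{degree} $k-\frac12(\dim Y+\dim Z)$. The degree
is additive under composition, is invariant under transposition, and has the parity of
$k$. The matrices $B,B',I,I'$ have degree~$0$. We have $U=I'UI$ and $V=IVI'$, that is, the
entries of $U$ and $V$ are fixed by $\pi$ and $\pi'$ on each side where a cubic occurs.
This has two consequences. By Proposition~\ref{P:vanish}, $U$ and $V$ have no components
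of negative degree. By \eqref{E:kill}, $U^\dagger={}^t\bar U$. The components $U_0$, $V_0$
of degree $0$ therefore satisfy
\[
{}^tU_0\,B'\,U_0=B,\qquad U_0V_0=I'.
\]
Being of degree $0$, the matrix $U_0$ is a morphism of Chow motives from
$M\oplus\one\oplus\one$ to $M'\oplus\one\oplus\one$, and $V_0$ is a morphism in the
opposite direction. The first identity says that $U_0^*U_0=\id$ with respect to the forms
$B$ and $B'$, and the second says that $U_0$ has a right inverse. So $U_0$ is the required
isometry. Two applications of Lemma~\ref{L:Witt} yield an isometry
$\Gamma_{\prim}\colon M\to M'$.
\end{proof}

\begin{rmk}
The upper left entry of $U_0$ is $\pi'v_4(\cE)\pi$, where $v_4$ is the component of
codimension~4. Each application of Lemma~\ref{L:Witt} adds a morphism which factors
through $\one$. Hence
\[
\Gamma_{\prim}=\pi'v_4(\cE)\pi+\beta_1\times\beta_1'+\beta_2\times\beta_2'
\]
for some $\beta_k\in\CH^2(X)$ and $\beta_k'\in\CH^2(X')$. In particular $\Gamma_{\prim}$
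induces on transcendental motives the isomorphism constructed in \cite[\S5.4]{FV23}.
\end{rmk}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Let $\Gamma_{\prim}\in\pi'\,\CH^4(X\times X')\,\pi$ be an isometry as in
Theorem~\ref{T:prim}, so that ${}^t\Gamma_{\prim}\Gamma_{\prim}=\pi$ and
$\Gamma_{\prim}{}^t\Gamma_{\prim}=\pi'$. The correspondence
$\sigma:=\frac13\sum_{i=0}^4h^i\times h'^{\,4-i}$ satisfies $\sigma=\tau'\sigma\tau$,
${}^t\sigma\,\sigma=\tau$ and $\sigma\,{}^t\sigma=\tau'$. Therefore
\[
\Gamma:=\Gamma_{\prim}+\sigma\colon\ \h(X)\longrightarrow\h(X')
\]
is an isomorphism with inverse ${}^t\Gamma$. Moreover $\Gamma_*h^i=h'^{\,i}$ for all $i$,
and $(\Gamma\otimes\Gamma)_*\pi=\Gamma\pi\,{}^t\Gamma=\pi'$. So $\Gamma^{\otimes3}$ carries
each term of the expression for $\delta_X$ in Corollary~\ref{C:diag} to the corresponding
term for $X'$. Both conditions in \eqref{E:frob} hold, and the theorem follows.\qed

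\appendix
\section{A Witt cancellation lemma for motives}

Witt cancellation in additive categories with duality is a classical topic; see
\cite{QSS}. For the unit motive it comes down to $\End(\one)=\Q$ and an explicit formula,
familiar in operator theory as the transfer function of a unitary colligation.

\begin{lem}\label{L:Witt}
Let $N$ and $N'$ be quadratic spaces, let $q\in\Q^\times$, and let
\[
u=\begin{pmatrix}a&b\\c&d\end{pmatrix}\colon\
N\perp\langle q\rangle\longrightarrow N'\perp\langle q\rangle
\]
be an isometry. Choose $\epsilon\in\{1,-1\}$ different from $d\in\End(\one)=\Q$, and put
$t:=(\epsilon-d)^{-1}$. Then $\gamma:=a+t\,bc$ is an isometry from $N$ to $N'$.
\end{lem}

\begin{proof}
Since $1+td=\epsilon t$, we have
\[
u\begin{pmatrix}\id_N\\tc\end{pmatrix}=\begin{pmatrix}\gamma\\\epsilon tc\end{pmatrix}.
\]
Compose each side on the left with its own adjoint. As $u^*u=\id$, this gives
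$\id_N+t^2c^*c=\gamma^*\gamma+t^2c^*c$, so $\gamma^*\gamma=\id_N$. The same construction
applied to the isometry $u^*$ produces $a^*+t\,c^*b^*=\gamma^*$. Hence
$\gamma\gamma^*=\id_{N'}$ as well.
\end{proof}

\end{document}
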